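\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=25mm, bottom=20mm, left=35mm, right=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \bZ {\mathbb Z}
\def \bE {\mathbb E}
\def \bP {\mathbb P}
\def \leq {\leqslant}
\def \geq {\geqslant}

\title[Ternary digits of $2^n$ and progressions]
{Ternary digits of $2^n$ and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the set of positive integers $n$ for which $2^n$ is written in
base $3$ without the digit $2$. Yu recently proved that any $N$ consecutive
integers contain $O(N^{0.6050\ldots})$ elements of $T$, improving
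Narkiewicz's exponent $\log2/\log3$. We give a short counting proof of this
theorem, with the same exponent and without Fourier analysis. It rests on
the fact that two given residues modulo $3^m$ fall into a random arithmetic
progression of length $3^h$ no more often than independence would predict.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be the set of positive integers that are sums of distinct powers
of $3$, and put
\[
 T=\{n\geq1:2^n\in C\},\qquad \alpha=\frac{\log2}{\log3}.
\]
The number $2^n$ has about $\alpha n$ ternary digits. A random string of
that length avoids the digit $2$ with probability about $(2/3)^{\alpha n}$,
and these probabilities have a finite sum. This supports a conjecture of
Erd\H{o}s \cite{Erd}.

\begin{conj}[Erd\H{o}s]
The set $T$ is finite.
\end{conj}

The only known elements of $T$ are $2$ and $8$, and Saye \cite{Say} has
checked that there are no others up to $2\cdot3^{45}$. For a long time the
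best exponent in an upper bound was the one obtained in \cite{Nar}.

\begin{thm}[Narkiewicz]
We have $\#(T\cap[1,N])\ll N^\alpha$.
\end{thm}

Lagarias \cite[Section 1.6]{Lag} raised the problem of lowering this
exponent. Yu \cite[Theorem 1.3]{Yu} did so with the following theorem, of
which we give a simpler proof.

\begin{thm}[Yu]\label{thm:main}
Put
\[
 \delta=\frac{(2\alpha-1)(1-\alpha)}{5-2\alpha}=0.02585\ldots.
\]
If $I$ consists of $N\geq1$ consecutive positive integers, then
\[
 \#(T\cap I)\ll N^{\alpha-\delta},
\]
and the implied constant is absolute.
\end{thm}

Our proof shows that the constant can be taken to be $35$.

Yu transfers the digit condition to the exponent $n$ by a discrete
logarithm. Adapting a method from his work with Banaji (see \cite{BY}), he
proves Fourier decay for the resulting set, first at frequencies prime to
$3$ and then at every conductor. He returns to intervals through a
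triangular weight, whose transform is also estimated conductor by conductor.
We work with the digits of $2^n$ themselves. The logarithm is not needed,
and one elementary variance bound (Lemma~\ref{lem:variance}) takes the place
of all the Fourier estimates. Both proofs are second moment arguments, and
they give the same $\delta$. Yu reports that longer arguments give larger
values, which we do not attempt to reach.

\begin{rem}
The proof inspects two blocks of $m$ digits. All that it uses about the set
of admissible blocks is that it has $2^m$ elements. Self-similarity plays
no part.
\end{rem}

\subsection*{Acknowledgments and AI disclosure}

Two ideas are taken from \cite{Yu}: cutting the last digits into two blocks
so that the problem becomes linear in the upper one, and applying
Cauchy--Schwarz in the lower one. In particular, Lemma~\ref{lem:blocks} is
the exponential form of \cite[Lemma 3.2]{Yu}; a one-digit version underlies
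the computation in \cite{Say}. Proposition~\ref{prop:incidence} is an
analogue of Vinh's point-line incidence bound over finite fields \cite{Vin},
and its deduction from a variance bound parallels the proof of that bound by
Murphy and Petridis \cite{MP}. Lemma~\ref{lem:variance} is close in spirit to
Dietzfelbinger's construction of pairwise independent hash functions without
prime moduli \cite{Die}. No result of these papers is assumed below.

This note, including its proof, was produced by an AI model.

\section{A brief outline of the argument}

Let $q=3^m$, and let $C_m\subset\bZ/q\bZ$ consist of the $2^m$ residues
$\sum_{j=0}^{m-1}\varepsilon_j3^j$ with $\varepsilon_j\in\{0,1\}$. Cut the
last $2m$ ternary digits of $2^n$, padded with leading zeros if necessary,
into a lower and an upper block:
\[
 2^n\equiv u(n)+q\,v(n)\pmod{q^2},\qquad 0\leq u(n),v(n)<q.
\]
If $n\in T$, then both $u(n)$ and $v(n)$ lie in $C_m$.

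The lower block has period $p=2q/3$ and takes each value at most once in a
period. This alone gives Narkiewicz's bound. When $n$ advances in steps of
$p$, the upper block runs through an arithmetic progression modulo $q$, and
\emph{different lower blocks give different common differences}. So we have
to count the points of $C_m$ on at most $2^m$ progressions with distinct
differences.

A single progression may contain far more than its share of $C_m$. But then
so do its many extensions to three times its length, and the variance bound
shows that this cannot happen for many differences.

\section{The proof}

Throughout, $q=3^m$ with $m\geq1$, and $p=2q/3$. We count $1$ as a power
of $3$.

\subsection{The two digit blocks}

\begin{lem}\label{lem:blocks}
The order of $2$ modulo $q$ is $p$. There is an integer $c$ prime to $3$
such that, for all integers $n,t\geq0$,
\begin{equation}\label{eq:blocks}
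 u(n+pt)=u(n),\qquad v(n+pt)\equiv v(n)+tc\,u(n)\pmod q.
\end{equation}
\end{lem}

\begin{proof}
We have $2^p=1+cq$ with $3\nmid c$. This follows by induction on $m$ from
$2^2=1+3$ and
\[
 (1+cq)^3=1+3q\,(c+c^2q+c^3q^2/3).
\]
The order of $2$ is even and divides $p$. If $m\geq2$, it does not divide
$p/3$, by the same formula for $m-1$. Hence it equals $p$. Finally,
\[
 2^{n+pt}\equiv2^n(1+tcq)\equiv u(n)+q\bigl(v(n)+tc\,u(n)\bigr)\pmod{q^2}.
 \qedhere
\]
\end{proof}

\subsection{Counting on progressions}

\begin{lem}\label{lem:variance}
Let $B\subset\bZ/q\bZ$, and let $H\leq q$ be a power of $3$. Choose a unit
$a$ and a residue $b$ modulo $q$, uniformly and independently, and put
\[
 R=R(a,b)=\{b+ta:0\leq t<H\}.
\]
Then $X=\#(R\cap B)$ has mean $\mu=H\,\#B/q$ and variance at most $\mu$.
\end{lem}

\begin{proof}
Each residue lies in $R$ with probability $H/q$, so $\bE X=\mu$. It suffices
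to show that
\begin{equation}\label{eq:pairs}
 \bP(x,y\in R)\leq(H/q)^2\qquad\text{whenever }x\neq y,
\end{equation}
since summing over $x,y\in B$ then gives $\bE X^2\leq\mu+\mu^2$.

Put $s=a^{-1}(x-b)$ and $z=a^{-1}(y-x)$. Then $x,y\in R$ exactly when $s$
and $s+z$ both lie in $\{0,\dots,H-1\}$ modulo $q$. For each $a$, the residue
$s$ is uniform, so it is independent of $z$. The residue $z$ is uniform on
the set $Z$ of unit multiples of $y-x$, that is, on
\[
 Z=\{w\in\bZ/q\bZ:\gcd(w,q)=d\},\qquad d=\gcd(y-x,q).
\]
If $H\mid d$, then $s$ and $s+z$ are distinct but congruent modulo $H$, and
the probability in \eqref{eq:pairs} is $0$. Otherwise $3d\mid H$, so
$Z+H=Z$, and any $H$ consecutive residues contain exactly the proportion
$H/q$ of $Z$. The probability is then $(H/q)^2$.
\end{proof}

\begin{prop}\label{prop:incidence}
Let $A,B\subset\bZ/q\bZ$, where $A$ consists of units, and let $L\leq q/3$
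be a power of $3$. For each $a\in A$, let $P_a=\{b_a+ta:0\leq t<L\}$, where
$b_a$ is any residue. Then
\[
 \sum_{a\in A}\#(P_a\cap B)\leq\frac{3L\,\#A\,\#B}{q}+\sqrt{q\,\#A\,\#B}.
\]
\end{prop}

\begin{proof}
Take $H=3L$ in Lemma~\ref{lem:variance}, and let
$e_a=\max\{0,\#(P_a\cap B)-\mu\}$. The progression $R(a,b)$ contains $P_a$
for the $2L$ distinct values $b=b_a-ja$ with $0\leq j<2L$, and for these we
have $(X-\mu)^2\geq e_a^2$. There are $2q^2/3$ pairs $(a,b)$ in all, so
\[
 2L\sum_{a\in A}e_a^2\leq\frac{2q^2}{3}\,\bE(X-\mu)^2
 \leq\frac{2q^2}{3}\,\mu=2Lq\,\#B.
\]
By Cauchy--Schwarz, $\sum_{a\in A}e_a\leq\sqrt{q\,\#A\,\#B}$. Now sum the
inequality $\#(P_a\cap B)\leq\mu+e_a$ over $a\in A$.
\end{proof}

\subsection{Counting in an interval}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\leq q/3$ be a power of $3$, and let $J$ be an interval of $pL$
positive integers. Write its elements as $n+pt$, where $n$ is one of the
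first $p$ of them and $0\leq t<L$. By \eqref{eq:blocks}, if $n+pt\in T$, then
\[
 u(n)\in C_m\qquad\text{and}\qquad v(n)+tc\,u(n)\in C_m.
\]
Since $2$ has order $p$, the $p$ residues $u(n)$ are distinct units. Thus at
most $2^m$ values of $n$ satisfy the first condition, and their differences
$a=c\,u(n)$ are distinct units. Proposition~\ref{prop:incidence}, with
$b_a=v(n)$ and $B=C_m$, gives
\begin{equation}\label{eq:count}
 \#(T\cap J)\leq3L\,(4/3)^m+12^{m/2}.
\end{equation}

It remains to choose $m$ and $L$. Put $\rho=\sqrt{243/4}<8$, and let $m$ be
the least integer with $\rho^m\geq14N$. Then $m\geq2$ and $\rho^m<112N$. Let
$L$ be the largest power of $3$ with $3L\leq(27/4)^{m/2}$. Then
$1\leq L\leq q/3$, the right side of \eqref{eq:count} is at most
$2\cdot12^{m/2}$, and
\[
 pL>\frac{2\cdot3^m}{3}\cdot\frac{(27/4)^{m/2}}{9}=\frac{2}{27}\rho^m>N.
\]
We may therefore take $J\supset I$. Since
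\[
 \frac{\log12}{\log(243/4)}=\frac{1+2\alpha}{5-2\alpha}=\alpha-\delta,
\]
we conclude that
\[
 \#(T\cap I)\leq2\cdot12^{m/2}=2(\rho^m)^{\alpha-\delta}
 <2(112N)^{\alpha-\delta}<35N^{\alpha-\delta}.
 \qedhere
\]
\end{proof}

\end{document}
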